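# A short proof of the quenched scaling limit for trap models on $\mathbb Z^d$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ben Arous and Černý proved that, in almost every environment, Bouchaud's trap model on $\mathbb Z^d$, $d\ge2$, rescales to the fractional-kinetics process. We give a short, self-contained proof that treats all these dimensions together. It needs no coarse graining and no truncation of the environment. It rests on two moment estimates, both obtained by stopping the random walk at an exponential time.

## 1. Introduction

The purpose of this paper is to give an elementary proof of the main results of [3]. We begin with the model and the statements.

Let $d\ge2$ and $\alpha\in(0,1)$. The environment $\boldsymbol\tau=(\tau_x)_{x\in\mathbb Z^d}$ consists of positive i.i.d. random variables whose law $\mathbb P$ satisfies

$$\mathbb P[\tau_0\ge u]\sim u^{-\alpha}\qquad\text{as }u\to\infty.\tag{1}$$

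Given $\boldsymbol\tau$, Bouchaud's trap model is the Markov process $X$ that starts at the origin and moves from $x$ to each neighbor of $x$ at rate $(2d\tau_x)^{-1}$.

**Definition 1.1.** The *clock process* is the sequence $0=S(0)<S(1)<\cdots$, where $S(k)$ is the $k$th jump time of $X$. The *embedded walk* is $Y(k)=X(S(k))$.

**Definition 1.2.** Let $B_d$ be a standard Brownian motion in $\mathbb R^d$, and let $V_\alpha$ be an independent subordinator with Laplace exponent $\lambda^\alpha$. The *fractional-kinetics process* is $Z_{d,\alpha}=B_d\circ V_\alpha^{-1}$, where $V_\alpha^{-1}(s)=\inf\{t:V_\alpha(t)>s\}$.

For $d\ge3$, let $G_d(0)$ be the expected number of visits of $Y$ to the origin. Define $f(N)>0$ by

$$f(N)^2=\frac{N^\alpha}{\Gamma(1-\alpha)\Gamma(1+\alpha)}\times\begin{cases}(\alpha\pi^{-1}\log N)^{1-\alpha},&d=2,\\ G_d(0)^{1-\alpha},&d\ge3,\end{cases}\tag{2}$$

and put

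$$X_N(t)=\frac{\sqrt d\,X(tN)}{f(N)},\qquad Y_N(t)=\frac{\sqrt d\,Y(\lfloor tf(N)^2\rfloor)}{f(N)},\qquad S_N(t)=\frac{S(\lfloor tf(N)^2\rfloor)}{N}.$$

Fix $T>0$. We write $D$ and $D^d$ for the spaces of càdlàg paths with values in $\mathbb R$ and $\mathbb R^d$. The letters $U$ and $M_1$ refer to the uniform topology and to Skorokhod's $M_1$ topology.

**Theorem 1.3.** *For $\mathbb P$-a.e. $\boldsymbol\tau$, the process $X_N$ converges in law to $Z_{d,\alpha}$ in $D^d([0,T],U)$ as $N\to\infty$.*

**Theorem 1.4.** *For $\mathbb P$-a.e. $\boldsymbol\tau$, the pair $(S_N,Y_N)$ converges in law to $(V_\alpha,B_d)$ in $D([0,T],M_1)\times D^d([0,T],U)$ as $N\to\infty$.*

As usual for the uniform topology, test functions are bounded, continuous and measurable for the $\sigma$-field generated by the coordinates. Some comments on the statements and on earlier work follow.

1. For $d=2$, (2) is the normalization of [3]. For $d\ge3$, formula (6) of [3] has $G_d(0)^\alpha$ where $G_d(0)^{\alpha-1}$ is needed. With the printed constant, the limit of $X_N$ would be $G_d(0)^{1/2}Z_{d,\alpha}$. The missing factor was pointed out by Mourrat [15].

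2. The proof in [3] cuts the trajectory into mesoscopic pieces, sorts the traps by depth, and excludes several kinds of exceptional pieces. For $d=2$, its main estimates are imported from [4]. Quenched theorems for more general dynamics were obtained in [1, 10, 12], also by decompositions into blocks. Mourrat [15] avoids blocks when $d\ge5$. Fontes and Mathieu [11] avoid them in the plane too, but their limit theorems are annealed, or hold in probability with respect to $\boldsymbol\tau$.

3. We compute the mean over $\boldsymbol\tau$ of the joint Fourier–Laplace transform of the walk and its clock, and then show that this transform is concentrated. This plan is due to Bolthausen and Sznitman [6] and is used in [15]. The closest precedent for our concentration step is the work of Guillotin-Plantard, Poisat and dos Santos [13] on planar walks in a scenery with slightly more than two moments. They truncate the scenery and reveal it site by site. We use the same kind of martingale, with a bound on its increments that is suited to heavy tails and needs no truncation.

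4. Averaging over $\boldsymbol\tau$ leads, as in Kesten and Spitzer [14], to the sum of the $\alpha$th powers of the local times. Laws of large numbers for this sum are due to Černý [9] in the plane and to Becker and König [2] for transient walks. Castell, Guillotin-Plantard and Pène [8] derived the annealed stable limit in the plane, and (14) below adapts their way of handling several time intervals. The planar arguments use all integer powers of the local times and the law of large numbers for the range. We replace them by one second-moment inequality in the manner of Kac's moment formula (Lemma 4.1).

None of the results just mentioned is used in the proof. Besides basic probability, we need Donsker's theorem, Skorokhod's representation theorem (see [5] for both), Burkholder's inequality, and the criterion for $M_1$ convergence of monotone functions. The last two are stated where they are applied.

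Section 2 introduces the exponential time and states the two estimates. Section 3 deduces the theorems from them, and Section 4 proves them. The Appendix contains the two facts that we need about the Green's function.

## 2. Exponential killing

Let $W$ be the continuous-time simple random walk with total jump rate one, started at $0$ and independent of $\boldsymbol\tau$. Let $\sigma_k$ be its $k$th jump time, with $\sigma_0=0$. Let $\eta$ be a further independent exponential variable of mean one. We write $P,E$ for probability and expectation over $(W,\eta)$, and keep $\mathbb P,\mathbb E$ for the environment. Set

$$\ell_t(x)=\int_0^t\mathbf 1\{W(s)=x\}\,ds,\qquad A(t)=\sum_x\tau_x\ell_t(x).$$

The function $A$ is continuous and strictly increasing. It is also a.s. unbounded, because under $\mathbb P\otimes P$ the first visits to new sites contribute infinitely many positive i.i.d. terms. We may thus construct the trap model as

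$$X=W\circ A^{-1},\qquad Y(k)=W(\sigma_k),\qquad S(k)=A(\sigma_k).\tag{3}$$

For real $n>0$, we kill $W$ at time $\zeta=n\eta$ and define

$$g_n=E\ell_\zeta(0),\qquad h_n(x)=P[\ell_\zeta(x)>0],\qquad \mu_n(x)=n^{-1}E\ell_\zeta(x).$$

Since $\sum_x\ell_\zeta(x)=\zeta$, the function $\mu_n$ is a probability distribution on $\mathbb Z^d$.

Once the killed walk has reached $x$, it makes a geometric number of visits there. Their durations are i.i.d. exponential and independent of their number. Hence, conditionally on being positive, $\ell_\zeta(x)$ is exactly exponential, and its mean is $g_n$ by the strong Markov property. This gives $n\mu_n(x)=g_nh_n(x)$ and

$$E[\ell_\zeta(x)^\alpha]=m_n\mu_n(x),\qquad\text{where }m_n=\Gamma(1+\alpha)\,n\,g_n^{\alpha-1}.\tag{4}$$

This identity determines the scaling. We put

$$b_n=(\Gamma(1-\alpha)m_n)^{1/\alpha},\qquad A_n(t)=\frac{A(nt)}{b_n},\qquad W_n(t)=\sqrt{\frac dn}\,W(nt).$$

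By Lemma A.1(i), $g_n\sim\pi^{-1}\log n$ if $d=2$, and $g_n\to G_d(0)$ if $d\ge3$. Therefore, as $n\to\infty$,

$$\frac{m_{cn}}{m_n}\to c\quad(c>0),\qquad\frac n{b_n}\to0,\qquad\frac{b_n}N\to1\quad\text{if }n\sim f(N)^2.\tag{5}$$

Now fix times $0=t_0<t_1<\dots<t_q$, numbers $\lambda_1,\dots,\lambda_q>0$ and vectors $\xi_1,\dots,\xi_q\in\mathbb R^d$. Constants $C$ may depend on these parameters, on $d$ and on the law of $\tau_0$, but not on $n$ or $x$. With the notation $\Delta_j\varphi=\varphi(t_j)-\varphi(t_{j-1})$, define

$$F_n(\boldsymbol\tau)=E\exp\Big\{\sum_{j=1}^q\big(i\xi_j\cdot\Delta_jW_n-\lambda_j\Delta_jA_n\big)\Big\}.$$

The corresponding transform of $(V_\alpha,B_d)$ is

$$F_\infty=\exp\Big\{-\sum_{j=1}^q(t_j-t_{j-1})\big(\lambda_j^\alpha+\tfrac12|\xi_j|^2\big)\Big\}.$$

The two estimates are the following.

**Lemma 2.1.** *As $n\to\infty$, $\mathbb EF_n\to F_\infty$.*

**Lemma 2.2.** *For $n\ge2$, $\ \mathbb E|F_n-\mathbb EF_n|^4\le C(\log n)^{-2}$.*

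The fourth power is chosen for the sake of $d=2$. There our argument bounds the variance only by $C/\log n$, which is not summable along geometric sequences.

## 3. Proofs of Theorems 1.3 and 1.4

Let $n_k=\exp(k^{2/3})$, $k\ge1$. Then $n_{k+1}/n_k\to1$ and $\sum_k(\log n_k)^{-2}<\infty$. We first prove convergence along this sequence. Let $\mathbb Q_+$ denote the nonnegative rationals, and consider the Polish space

$$\mathcal X=[0,\infty)^{\mathbb Q_+}\times D^d([0,\infty),J_1),$$

where $J_1$ is the usual Skorokhod topology.

**Lemma 3.1.** *For $\mathbb P$-a.e. $\boldsymbol\tau$, the pair $(A_{n_k}|_{\mathbb Q_+},W_{n_k})$ converges in law to $(V_\alpha|_{\mathbb Q_+},B_d)$ in $\mathcal X$.*

*Proof.* By Lemma 2.2, the series $\sum_k|F_{n_k}-\mathbb EF_{n_k}|^4$ has finite mean, so its terms tend to zero a.s. Together with Lemma 2.1, this shows that for a.e. $\boldsymbol\tau$ we have $F_{n_k}(\boldsymbol\tau)\to F_\infty$ simultaneously for all $q$ and all rational $t_j,\lambda_j,\xi_j$. Fix such a $\boldsymbol\tau$.

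For rational $t,\lambda>0$,

$$\limsup_kP[A_{n_k}(t)>1/\lambda]\le2\lim_kE\big[1-e^{-\lambda A_{n_k}(t)}\big]\le2t\lambda^\alpha.$$

Thus $(A_{n_k}(t))_k$ is tight. By Donsker's theorem, $W_{n_k}$ converges in law to $B_d$. So the pairs are tight in $\mathcal X$, and the second component of any limit point is a.s. continuous.

At rational times, the transform of such a limit point equals $F_\infty$ for rational $\lambda_j,\xi_j$, and by continuity for all $\lambda_j>0$ and $\xi_j\in\mathbb R^d$. These transforms determine a law on $\mathcal X$. $\square$

*Proof of Theorems 1.3 and 1.4.* Fix $\boldsymbol\tau$ for which Lemma 3.1 holds and $A$ is $P$-a.s. unbounded. Let $N\to\infty$ along an arbitrary sequence, and let $n=n(N)$ be the largest $n_k$ not exceeding $f(N)^2$. Then $\sqrt n/f(N)\to1$, and $b_n/N\to1$ by (5).

Put $\theta_N(t)=\sigma_{\lfloor tf(N)^2\rfloor}/n$. Since $\sigma_k/k\to1$ a.s., $\theta_N$ converges a.s. to the identity, locally uniformly. By (3),

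$$S_N=\frac{b_n}N\,A_n\circ\theta_N,\qquad Y_N=\frac{\sqrt n}{f(N)}\,W_n\circ\theta_N,\qquad X_N(t)=\frac{\sqrt n}{f(N)}\,W_n\Big(A_n^{-1}\Big(\frac{tN}{b_n}\Big)\Big).\tag{6}$$

The triples $(A_n|_{\mathbb Q_+},W_n,\theta_N)$ converge in law in $\mathcal X\times D([0,\infty),J_1)$, because the third limit is deterministic. By Skorokhod's representation theorem, we may assume that almost surely

$$A_n\to V_\alpha\ \text{ on }\mathbb Q_+,\qquad W_n\to B_d\ \text{ and }\ \theta_N\to\mathrm{id}\ \text{ locally uniformly}.$$

The paths $A_n$ and $V_\alpha$ are recovered from their values on $\mathbb Q_+$ by right-continuity, so (6) still defines processes with the correct laws. It suffices to show that these processes converge almost surely.

*The walk.* It is immediate from (6) that $Y_N\to B_d$ uniformly on $[0,T]$.

*The clock.* If $r<t<r'$ with $r,r'\in\mathbb Q_+$, then $A_n(r)\le A_n(\theta_N(t))\le A_n(r')$ for large $N$. Hence $S_N(t)\to V_\alpha(t)$ at every continuity point $t>0$ of $V_\alpha$. Almost surely $T$ is such a point, and $S_N(0)=V_\alpha(0)=0$. Nondecreasing functions converge in $D([0,T],M_1)$ to a given limit as soon as they converge to it on a dense set containing $0$ and $T$ [16, Corollary 12.5.1]. This proves Theorem 1.4.

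*The trap model.* Almost surely $V_\alpha$ is strictly increasing and unbounded, so $V_\alpha^{-1}$ is finite and continuous. Let $s\ge0$ and $r\in\mathbb Q_+$. If $r>V_\alpha^{-1}(s)$, then $V_\alpha(r)>s$, so $A_n^{-1}(s)<r$ for large $N$. If $r<V_\alpha^{-1}(s)$, then $V_\alpha(r)<s$, so $A_n^{-1}(s)>r$ for large $N$.

Thus $A_n^{-1}\to V_\alpha^{-1}$ pointwise. The convergence is locally uniform, since the functions are monotone and the limit is continuous. By (6), $X_N\to B_d\circ V_\alpha^{-1}$ uniformly on $[0,T]$. This proves Theorem 1.3. $\square$

## 4. Proofs of the two estimates

We first make the dependence of $F_n$ on the environment explicit. Let

$$u_j(x)=\ell_{nt_j}(x)-\ell_{nt_{j-1}}(x),\qquad a(x)=\frac1{b_n}\sum_j\lambda_ju_j(x),\qquad H_n=\exp\Big\{i\sum_j\xi_j\cdot\Delta_jW_n\Big\}.$$

These are functions of $W$ alone, and only finitely many $a(x)$ are nonzero. With $\Lambda=\max_j\lambda_j$,

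$$F_n(\boldsymbol\tau)=E\Big[H_n\prod_xe^{-\tau_xa(x)}\Big],\qquad 0\le a(x)\le\frac{\Lambda\,\ell_{nt_q}(x)}{b_n}.\tag{7}$$

Assumption (1) enters through the identity $\mathbb E[1-e^{-v\tau_0}]=\int_0^\infty e^{-s}\,\mathbb P[\tau_0\ge s/v]\,ds$, valid for $v>0$. The function $u^\alpha\mathbb P[\tau_0\ge u]$ is bounded on $(0,\infty)$ and tends to one. Hence, using dominated convergence for the second assertion,

$$\mathbb E[1-e^{-v\tau_0}]\le Cv^\alpha\quad(v\ge0),\qquad \psi(v):=-\log\mathbb Ee^{-v\tau_0}\sim\Gamma(1-\alpha)v^\alpha\quad(v\downarrow0).\tag{8}$$

### 4.1. Proof of Lemma 2.1

For $s\le t$, set

$$R(s,t)=\sum_x(\ell_t(x)-\ell_s(x))^\alpha,\qquad R(t)=R(0,t),\qquad r_n(t)=\frac{R(nt)}{m_n}.$$

Summing (4) over $x$ gives $ER(n\eta)=m_n$ for every $n>0$.

**Lemma 4.1.** *For every $t>0$, $r_n(t)\to t$ in $P$-probability.*

*Proof.* We show that $E[(r_n(\eta)-\eta)^2]\to0$ by expanding the square.

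The function $R$ is nondecreasing and locally absolutely continuous. Away from the jump times, its derivative is $R'(s)=\alpha\ell_s(W(s))^{\alpha-1}$, which depends only on the path up to time $s$. By subadditivity of $u\mapsto u^\alpha$, we have $R(t)-R(s)\le R(s,t)$. Conditionally on the path up to time $s$ and on $\zeta>s$, the variable $R(s,\zeta)$ has the law of $R(\zeta)$, and so has mean $m_n$. Therefore

$$\begin{aligned}E[R(\zeta)^2]&=2E\int_0^\zeta(R(\zeta)-R(s))R'(s)\,ds\\&\le2\int_0^\infty E\big[\mathbf 1\{\zeta>s\}R(s,\zeta)R'(s)\big]\,ds=2m_nER(\zeta)=2m_n^2.\end{aligned}\tag{9}$$

In other words, $E[r_n(\eta)^2]\le2$.

For the cross term, let $\varepsilon>0$. A change of variables and (5) give

$$E[e^{-\varepsilon\eta}r_n(\eta)]=\frac1{m_n}\int_0^\infty e^{-(1+\varepsilon)s}ER(ns)\,ds=\frac{m_{n/(1+\varepsilon)}}{(1+\varepsilon)m_n}\longrightarrow\frac1{(1+\varepsilon)^2}.$$

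Since $\eta\ge(1-e^{-\varepsilon\eta})/\varepsilon$ and $Er_n(\eta)=1$, it follows that

$$\liminf_nE[\eta\,r_n(\eta)]\ge\sup_{\varepsilon>0}\frac{1-(1+\varepsilon)^{-2}}{\varepsilon}=2.\tag{10}$$

Combining (9), (10) and $E\eta^2=2$, we obtain

$$E\int_0^\infty e^{-s}(r_n(s)-s)^2\,ds=E[(r_n(\eta)-\eta)^2]\longrightarrow0.\tag{11}$$

Finally, let $0<\delta<t$ and suppose that $|r_n(t)-t|>2\delta$. By monotonicity, $|r_n(s)-s|>\delta$ on the whole of $[t-\delta,t]$ or on the whole of $[t,t+\delta]$. The integral in (11) is then at least $\delta^3e^{-t-\delta}$. By Markov's inequality, the probability of this event tends to zero. $\square$

We now prove Lemma 2.1. Integrating (7) over the independent variables $\tau_x$ gives

$$\mathbb EF_n=E\Big[H_n\exp\Big\{-\sum_x\psi(a(x))\Big\}\Big].\tag{12}$$

Since $W$ has stationary increments, Lemma 4.1 shows that, in probability,

$$\frac1{m_n}\sum_xu_j(x)^\alpha\to t_j-t_{j-1},\qquad\frac1{m_n}\sum_x\Big(\sum_ju_j(x)\Big)^\alpha\to t_q.\tag{13}$$

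To insert the weights $\lambda_j$, consider $\Phi(u)=\sum_ju_j^\alpha-(\sum_ju_j)^\alpha$ on $[0,\infty)^q$. This continuous function is homogeneous of degree $\alpha$. It is nondecreasing in each variable, because $\partial_j\Phi=\alpha u_j^{\alpha-1}-\alpha(\sum_lu_l)^{\alpha-1}\ge0$ when $u_j>0$. Consequently

$$0\le\Phi(\lambda_1u_1,\dots,\lambda_qu_q)\le\Lambda^\alpha\,\Phi(u_1,\dots,u_q).\tag{14}$$

Take $u_j=u_j(x)$, sum over $x$ and divide by $m_n$. By (13), the right-hand side tends to zero in probability, and hence so does the middle term. Using (13) again, we find that, in probability,

$$\Gamma(1-\alpha)\sum_xa(x)^\alpha=\frac1{m_n}\sum_x\Big(\sum_j\lambda_ju_j(x)\Big)^\alpha\longrightarrow L:=\sum_j\lambda_j^\alpha(t_j-t_{j-1}).$$

By (7) and (5), we have the deterministic bound $\max_xa(x)\le\Lambda t_qn/b_n\to0$. So (8) implies that $\sum_x\psi(a(x))\to L$ in probability as well. As $|H_n|=1$ and $\psi\ge0$, bounded convergence in (12) yields $\mathbb EF_n-e^{-L}EH_n\to0$. By the central limit theorem, $e^{-L}EH_n\to F_\infty$. $\square$

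### 4.2. Proof of Lemma 2.2

We begin with the influence of a single trap. Let $F_n^x$ be the expression (7) with $\tau_x$ replaced by $0$. Then

$$|F_n-F_n^x|\le U_x:=E\big[1-e^{-\tau_xa(x)}\big].\tag{15}$$

The variable $U_x$ depends on the environment only through $\tau_x$.

The event $\{\zeta\ge nt_q\}$ is independent of $W$ and has probability $e^{-t_q}$. Thus $E\varphi(\ell_{nt_q}(x))\le e^{t_q}E\varphi(\ell_\zeta(x))$ for every nondecreasing $\varphi\ge0$. Together with (7), (8) and (4), this gives

$$U_x\le P[\ell_{nt_q}(x)>0]\le Ch_n(x),\qquad \mathbb EU_x\le CE[a(x)^\alpha]\le C\frac{m_n}{b_n^\alpha}\mu_n(x)\le C\mu_n(x).$$

The variables $K_x=U_x+\mathbb EU_x$ are therefore independent, with $0\le K_x\le Ch_n(x)$ and $\mathbb EK_x\le C\mu_n(x)$. In particular,

$$\mathbb EK_x^2\le C\mu_n(x)h_n(x),\qquad\mathbb EK_x^4\le C\mu_n(x)h_n(x)^3.\tag{16}$$

Enumerate $\mathbb Z^d$ as $x_1,x_2,\dots$. Let $\mathcal F_l=\sigma(\tau_{x_1},\dots,\tau_{x_l})$, with $\mathcal F_0$ trivial, and let

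$$D_l=\mathbb E[F_n\mid\mathcal F_l]-\mathbb E[F_n\mid\mathcal F_{l-1}].$$

Then $F_n-\mathbb EF_n=\sum_lD_l$ by martingale convergence. Since $F_n^{x_l}$ does not involve $\tau_{x_l}$, its conditional expectations given $\mathcal F_l$ and $\mathcal F_{l-1}$ agree. We may thus replace $F_n$ by $F_n-F_n^{x_l}$ in the definition of $D_l$, and (15) gives $|D_l|\le K_{x_l}$.

Burkholder's inequality [7, Theorem 3.2], applied to real and imaginary parts, states that the differences of a bounded martingale satisfy $\mathbb E|\sum_lD_l|^4\le C\,\mathbb E[(\sum_l|D_l|^2)^2]$ with a universal $C$. By independence and (16), we get

$$\begin{aligned}\mathbb E|F_n-\mathbb EF_n|^4&\le C\,\mathbb E\Big[\Big(\sum_xK_x^2\Big)^2\Big]\le C\Big(\sum_x\mathbb EK_x^2\Big)^2+C\sum_x\mathbb EK_x^4\\&\le C\Big(\sum_x\mu_n(x)h_n(x)\Big)^2+C\sum_x\mu_n(x)h_n(x)^3\\&\le C\sum_x\mu_n(x)h_n(x)^2.\end{aligned}$$

The last step uses Jensen's inequality for the probability distribution $\mu_n$, and $h_n\le1$. Lemma A.1(ii) completes the proof. $\square$

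## Appendix: The Green's function of the killed walk

**Lemma A.1.** (i) *As $n\to\infty$, $g_n\sim\pi^{-1}\log n$ if $d=2$, and $g_n\to G_d(0)$ if $d\ge3$.*

(ii) *For $d\ge2$ and $n\ge2$, $\ \sum_x\mu_n(x)h_n(x)^2\le C(\log n)^{-2}$.*

*Proof.* By Fourier inversion,

$$p_t(x):=P[W(t)=x]=\frac1{(2\pi)^d}\int_{[-\pi,\pi]^d}e^{-iz\cdot x}\exp\Big\{-\frac td\sum_{j=1}^d(1-\cos z_j)\Big\}\,dz.$$

This shows that $p_t(x)\le p_t(0)$. Substituting $z=y/\sqrt t$ and using dominated convergence, we also get $p_t(0)\sim(d/(2\pi t))^{d/2}$ as $t\to\infty$. The Green's function of the killed walk is

$$\mathcal G_n(x):=E\ell_\zeta(x)=\int_0^\infty e^{-t/n}p_t(x)\,dt.$$

Taking $x=0$ proves (i) for $d=2$. For $d\ge3$, $g_n$ increases to $E\ell_\infty(0)$, which equals $G_d(0)$ because each visit has mean duration one.

For (ii), recall that $\mu_n=\mathcal G_n/n$ and $h_n=\mathcal G_n/g_n$. The sum in question is thus $\|\mathcal G_n\|_3^3/(ng_n^2)$, where the norm is that of $\ell^3(\mathbb Z^d)$. Since $\sum_xp_t(x)=1$, we have $\|p_t\|_3^3\le p_t(0)^2\le C(1+t)^{-d}$. Minkowski's inequality gives

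$$\|\mathcal G_n\|_3\le C\int_0^\infty e^{-t/n}(1+t)^{-d/3}\,dt\le\begin{cases}Cn^{1/3},&d=2,\\ C\log n,&d\ge3.\end{cases}$$

By (i), the sum is at most $C(\log n)^{-2}$ for $d=2$, and at most $C(\log n)^3/n$ for $d\ge3$. In both cases (ii) follows. $\square$

## References

[1] Barlow, M. T. and Černý, J. (2011). Convergence to fractional kinetics for random walks associated with unbounded conductances. *Probab. Theory Related Fields* **149** 639–673.

[2] Becker, M. and König, W. (2009). Moments and distribution of the local times of a transient random walk on $\mathbb Z^d$. *J. Theoret. Probab.* **22** 365–374.

[3] Ben Arous, G. and Černý, J. (2007). Scaling limit for trap models on $\mathbb Z^d$. *Ann. Probab.* **35** 2356–2384.

[4] Ben Arous, G., Černý, J. and Mountford, T. (2006). Aging in two-dimensional Bouchaud's model. *Probab. Theory Related Fields* **134** 1–43.

[5] Billingsley, P. (1999). *Convergence of Probability Measures*, 2nd ed. Wiley, New York.

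[6] Bolthausen, E. and Sznitman, A.-S. (2002). On the static and dynamic points of view for certain random walks in random environment. *Methods Appl. Anal.* **9** 345–375.

[7] Burkholder, D. L. (1973). Distribution function inequalities for martingales. *Ann. Probab.* **1** 19–42.

[8] Castell, F., Guillotin-Plantard, N. and Pène, F. (2013). Limit theorems for one and two-dimensional random walks in random scenery. *Ann. Inst. H. Poincaré Probab. Statist.* **49** 506–528.

[9] Černý, J. (2007). Moments and distribution of the local time of a two-dimensional random walk. *Stochastic Process. Appl.* **117** 262–270.

[10] Černý, J. (2011). On two-dimensional random walk among heavy-tailed conductances. *Electron. J. Probab.* **16** 293–313.

[11] Fontes, L. R. G. and Mathieu, P. On the dynamics of trap models in $\mathbb Z^d$. arXiv:1010.5418.

[12] Gayrard, V. and Švejda, A. Convergence of clock processes on infinite graphs and aging in Bouchaud's asymmetric trap model on $\mathbb Z^d$. arXiv:1309.3066.

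[13] Guillotin-Plantard, N., Poisat, J. and dos Santos, R. S. A quenched functional central limit theorem for planar random walks in random sceneries. arXiv:1306.3635.

[14] Kesten, H. and Spitzer, F. (1979). A limit theorem related to a new class of self-similar processes. *Z. Wahrsch. Verw. Gebiete* **50** 5–25.

[15] Mourrat, J.-C. (2011). Scaling limit of the random walk among random traps on $\mathbb Z^d$. *Ann. Inst. H. Poincaré Probab. Statist.* **47** 813–849.

[16] Whitt, W. (2002). *Stochastic-Process Limits*. Springer, New York.
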